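\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Determination of the density in optimal time]{Determination of the density in the linear elastic wave equation in optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

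\begin{document}
\begin{abstract}
We consider a smooth three-dimensional isotropic elastic body whose $P$-wavespeed is known. We prove that boundary measurements of duration $T$ determine the density and the Lam\'e parameters precisely in the region that $P$-waves reach in time $T/2$. No assumption is made on the geodesics or on the shape of the body.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, filled with an isotropic elastic material. Small displacements $u$ obey
\begin{equation}\label{eq}
Pu=\rho\,\partial_t^2u-\nabla\cdot\sigma(u)=0,\qquad \sigma(u)=\lambda(\nabla\cdot u)I+2\mu\varepsilon(u),
\end{equation}
where $\varepsilon(u)$ is the symmetric part of $\nabla u$. By a \emph{medium} we mean a triple $\lambda,\mu,\rho\in C^\infty(\overline\Omega)$ with
\begin{equation}\label{pos}
\mu>0,\quad 3\lambda+2\mu>0,\quad\rho>0\quad\text{on }\overline\Omega.
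\end{equation}
Given an open set $\Gamma\subset\partial\Omega$ and $f\in C_c^\infty((0,T)\times\Gamma)$, let $u$ solve \eqref{eq} with boundary value $f$ and zero initial data. The Dirichlet-to-Neumann map is
\[
\Lambda^T_\Gamma:f\mapsto\sigma(u)\nu|_{(0,T)\times\Gamma},
\]
where $\nu$ is the outer unit normal. We drop $\Gamma$ when $\Gamma=\partial\Omega$.

The equation has two wavespeeds, $c_P=\sqrt{(\lambda+2\mu)/\rho}$ and $c_S=\sqrt{\mu/\rho}$, and two travel time metrics $g_{P/S}=c_{P/S}^{-2}g_E$, where $g_E$ is Euclidean. By \eqref{pos}, $c_P>\sqrt{4/3}\,c_S>\frac98c_S$. Let $d$ be the distance of $g_P$. Since nothing travels faster than $P$-waves, $\Lambda^T$ depends only on the medium in
\[
\Omega_T=\{x\in\overline\Omega:\ 2d(x,\partial\Omega)<T\}.
\]

For the scalar wave equation, the boundary control method \cite{BK}, which rests on Tataru's unique continuation theorem \cite{Ta}, recovers all that causality allows. The method extends to Lam\'e-type systems in which the two modes decouple exactly \cite{Be}. For \eqref{eq} itself, the first interior results were geometric. The wavespeeds were recovered for simple metrics in \cite{R1} and under a convex foliation condition in \cite{SUV}, and the density was then recovered in \cite{R2,Bh} with a restriction on the set $\{\lambda=2\mu\}$. Zhai \cite[Theorem 1]{Z} removed that restriction. He proved that $\Lambda^T$ determines $\rho$ if $c_P$ and $c_S$ are known, $(\Omega,g_S)$ has strictly convex boundary and carries a strictly convex function, and $T$ exceeds the length of every $g_S$-geodesic.

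After the solution of the static problem \cite{OA,DD}, Diao, Dong, Durdiev and Zhou \cite{DDDZ} showed, without geometric conditions, that $\Lambda^T$ determines all three parameters once $T$ exceeds twice the time that \emph{shear} waves need to fill $\Omega$. They use the continuation of the data due to Belishev and Lasiecka \cite{BL}. The slow speed enters because the full wave field is controllable, in general, only where shear waves have arrived. Since $c_P/c_S$ can be arbitrarily large, the shear time can be far longer than causality requires.

In this work we close this gap when $c_P$ is known. We use two facts about \eqref{eq}.

\begin{proposition}[\cite{EINT}]\label{ucp}
Let $\Sigma$ be a smooth hypersurface that is noncharacteristic at $(t_0,x_0)$ for both $\partial_t^2-c_P^2\Delta$ and $\partial_t^2-c_S^2\Delta$. A smooth solution of \eqref{eq} near $(t_0,x_0)$ that vanishes on one side of $\Sigma$ vanishes near $(t_0,x_0)$.
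\end{proposition}

\begin{proposition}[\cite{R0,HNZ}]\label{jets}
For any $T>0$, the map $\Lambda^T_\Gamma$ determines $\lambda,\mu,\rho$ and all their derivatives on $\Gamma$.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Let $T>0$, and let $(\lambda_j,\mu_j,\rho_j)$, $j=1,2$, be two media with the same $P$-wavespeed. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Lambda_1^T=\Lambda_2^T$.
\item[(ii)] Every point of $\partial\Omega$ has a neighborhood $\Gamma$ with $\Lambda^T_{1,\Gamma}=\Lambda^T_{2,\Gamma}$.
\item[(iii)] $(\lambda_1,\mu_1,\rho_1)=(\lambda_2,\mu_2,\rho_2)$ in $\Omega_T$.
\end{enumerate}
In particular, given $c_P$, the map $\Lambda^T$ determines $\lambda,\mu,\rho$ in $\overline\Omega$ if $T>2\max_xd(x,\partial\Omega)$, and does not determine $\rho$ if $T<2\max_x d(x,\partial\Omega)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1]{Z}, because a curve through $x$ with endpoints on $\partial\Omega$ has $g_S$-length at least $2d(x,\partial\Omega)$. Both convexity assumptions are removed, $c_S$ is recovered rather than assumed, and the time is optimal. By (ii), sources and receivers may be kept arbitrarily close to each other.
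\end{remark}

If $(\Omega,g_P)$ has strictly convex boundary and a strictly convex function, and $T$ exceeds the length of every $g_P$-geodesic, then $\Lambda^T$ determines $c_P$ \cite{SUV}. Hence every hypothesis on $g_S$ can be deleted from \cite[Corollary 1]{Z}.

\begin{corollary}
Among media satisfying these three conditions on $g_P$, the map $\Lambda^T$ determines $\lambda,\mu,\rho$ in $\overline\Omega$.
\end{corollary}

\begin{remark}
We do not prove Theorem \ref{main} for unknown $c_P$. Lemma \ref{subell} below uses that the two $P$-wave operators have the same principal part.
\end{remark}

The paper is organized as follows. In Section \ref{arrivals} we show that the nearest point where two media with the same data differ reflects no $P$-wave, even near grazing incidence. In Section \ref{scalar} we eliminate the $S$-waves. In Section \ref{weights} we carry this information into the unknown region by a Carleman estimate in the source and receiver variables jointly. This step is modeled on the $L^2$ and bumping methods of complex analysis \cite{Ho1,AG}. In Section \ref{final} we conclude, using complex phases of the type introduced in \cite{SU}. Two lemmas are proved in the appendix.

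\section{First arrivals}\label{arrivals}
For a unit vector $\mathbf n$ we have $|\sigma(u)\mathbf n\cdot\partial_tu|\le\frac12c_P(\rho|\partial_tu|^2+\sigma(u):\varepsilon(u))$. So the energy inequality gives finite propagation speed with respect to $d$. Assume (iii), and let $u_1,u_2$ have the same boundary value. Then $P_1(u_1-u_2)=(P_2-P_1)u_2$ is supported in $\{t\ge d(x,\partial\Omega)\ge T/2\}$. Hence $u_1=u_2$ for $t<T-d(x,\partial\Omega)$, which gives (i). Clearly (i) implies (ii).

\emph{From now on we assume that} (ii) \emph{holds and} (iii) \emph{fails.} Let $D$ be the closure of the set where the media differ. Let $x_0\in D$ minimize the distance to $\partial\Omega$, so that $r=d(x_0,\partial\Omega)<T/2$. Let $\gamma$ be a unit speed shortest geodesic from $x_0$ to $\gamma(r)\in\partial\Omega$, pointing along the outer normal if $r=0$.

Take $\Gamma\ni\gamma(r)$ as in (ii). Push a compact part of $\Gamma$ outward to get a smooth domain $\widetilde\Omega\supset\Omega$ containing $\gamma(r)$, and put $\mathcal O=\widetilde\Omega\setminus\overline\Omega$. By Proposition \ref{jets}, the media have smooth extensions that agree in $\mathcal O$. We extend $d$ and $\gamma$ accordingly. Let $G_j(t,x,y)$ be the causal Dirichlet Green kernel of $P_j$ in $\widetilde\Omega$, and define
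\[
\psi(x,y)=\inf\{t:\ (t,x,y)\in\supp(G_1-G_2)\}.
\]
By reciprocity, $\psi$ is symmetric. Moreover,
\begin{equation}\label{data}
\psi\ge T\quad\text{on }\mathcal O\times\mathcal O.
\end{equation}
Indeed, let $u_1$ be generated by a smooth source in $(0,\infty)\times\mathcal O$. Replace it inside $\Omega$ by the solution for the second medium with the same boundary value. The tractions match for $t<T$, so the result is the wave $u_2$ generated by the same source.

The function
\[
\Psi(x,y)=\min_{z\in D}\ \min_{z'\in\{z\}\cup\partial\widetilde\Omega}\Big(d(y,z)+d(z,z')+\tfrac98d(z',x)\Big)
\]
bounds from below the time at which $S$-waves scattered by $D$ or by the boundary can arrive. The next lemma says that a front running ahead of these waves spreads at speed $c_P$ in every direction.

\begin{lemma}\label{path}
Let $x(s),y(s)$, $0\le s\le1$, be piecewise smooth curves in $\widetilde\Omega$, and let $l(s)$ be the sum of their $g_P$-lengths over $[0,s]$. Suppose $\psi(x(0),y(0))\le t_0$ and
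\[
t_0+l(s)<\min\{\Psi(x(s),y(s)),\Psi(y(s),x(s))\}\quad\text{for all }s.
\]
Then $\psi(x(1),y(1))\le t_0+l(1)$.
\end{lemma}

\begin{proof}
We may move $x$ and $y$ alternately in small steps. So it suffices to show that $\psi(x',y)\le\psi(x,y)+l$ whenever $l=d(x,x')>0$ and $\psi(x,y)+5l<\Psi(x,y)$.

For small $\eta>0$, choose a smooth source supported within $\eta$ of $(0,y)$ such that the support of $u=u_1-u_2$ comes within $2\eta$ of $(\psi(x,y),x)$. By finite speed, $P_1u$ is supported in $\{(t,z):z\in D,\ t\ge d(y,z)-2\eta\}$, and $u(t,z')=0$ for $t<\min_{z\in D}(d(y,z)+d(z,z'))-2\eta$.

Choose a smooth function $k$ with values in $[1+\eta,\frac98]$ that equals $1+\eta$ within distance $l$ of $x'$ and $\frac98$ beyond distance $2l$. Let $\tilde d$ be the distance to $x'$ in the metric $k^2g_P$. Then $\tilde d(x)\le(1+\eta)l$ and $\tilde d(z)\ge\frac98(d(z,x)-3l)$. The minimum of $t+\tilde d(z)$ over $\supp u$ is attained at some $(t_*,z_*)$, and is at most $\psi(x,y)+l+O(\eta)$. On $\supp P_1u$, and at points of $\supp u$ over $\partial\widetilde\Omega$, the same function is at least $\Psi(x,y)-\frac{27}8l-2\eta$, which is larger. So $z_*$ is an interior point and $P_1u=0$ near $(t_*,z_*)$.

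Suppose $z_*\ne x'$. Take a point $z''$ close to $z_*$ on a shortest path to $x'$. Then $\hat d(z)=\tilde d(z'')+\dist_{k^2g_P}(z,z'')$ is smooth near $z_*$, and $\hat d\ge\tilde d$ with equality at $z_*$. Thus $u$ vanishes on one side of the level set of $t+\hat d$ through $(t_*,z_*)$. This level set is noncharacteristic, since $c_P|\nabla\hat d|=k>1$ and $c_{S,1}|\nabla\hat d|<1$. This contradicts Proposition \ref{ucp}. Hence $z_*=x'$ and $t_*\le\psi(x,y)+l+O(\eta)$. Let $\eta\to0$ and use that $\supp(G_1-G_2)$ is closed.
\end{proof}

Choose Cartesian coordinates and units with $x_0=0$, $c_P(0)=1$ and $\dot\gamma(0)=e_3$. For small $s$, the open $g_P$-ball of radius $s$ about $\gamma(s)$ misses $D$. Hence $D\subset\{x_3\le C|x|^2\}$ near $0$.

\begin{lemma}\label{delay}
Write $z=\min(x_3,y_3)$. On any compact subset of $\{z>0,\ |x_3-y_3|\le z/64\}$ we have, for all small $\delta>0$,
\[
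\psi(\delta x,\delta y)>\delta\big(|x-y|+z/64\big).
\]
\end{lemma}

\begin{proof}
Measure lengths and times in units of $\delta$. As $\delta\to0$ the metric becomes Euclidean on bounded sets, and
\begin{equation}\label{Psi}
\Psi(x,y)\ge|x-y^*|+x_3/8-o(1),\qquad y^*=(y_1,y_2,-y_3),
\end{equation}
locally uniformly for $x_3,y_3>0$. Suppose $\psi(x,y)\le t_0=|x-y|+z/64$. We describe curves to which Lemma \ref{path} applies, and call $t_0+l(s)$ the cost.

First lower the higher point to height $z$. This is allowed by \eqref{Psi}. The points are now $x_*+R(\pm\cos\theta\,\mathbf e+\sin\theta\,e_3)$ with $(R,\theta)=(R_0,\theta_0)$, where $x_*$ and the unit vector $\mathbf e$ are horizontal. The cost is at most $2R_0+3z/64$. Next follow the spirals $R=R_0e^{64(\theta-\theta_0)}$ up to $\theta=\pi/2$. Along them $|x-y^*|=2R$, and the height $H=R\sin\theta$ satisfies
\[
H\ge z,\qquad H\ge\tfrac12R(\theta-\theta_0)\ge(R-R_0)/128.
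\]
Up to $o(1)$, the cost is at most $2R+3z/64+(R-R_0)/64^2\le2R+5H/64$. This is less than the bound $2R+H/8$ in \eqref{Psi}.

Now $x=y$. Move both points vertically to a large fixed height $H_1$, then horizontally to $H_1e_3$, and then by $o(1)$ onto $\gamma$. The cost stays below $2H+H/9$, so \eqref{Psi} still suffices. Return to the original units and follow $\gamma(s)$ for $\delta H_1\le s\le r+\delta H_1$. The cost is at most $2s+\delta H_1/9$. With $s'=\min(s,r)$, the minimality of $r$ gives
\[
\Psi(\gamma(s),\gamma(s))\ge\min\big\{\tfrac{17}8s',\ s'+r+d(\gamma(s),\partial\widetilde\Omega)\big\}.
\]
If $r>0$, this exceeds the cost for small $\delta$. If $r=0$, the last leg is empty. We end at a point $y_1\in\mathcal O$ with $\psi(y_1,y_1)\le2r+O(\delta)<T$, contrary to \eqref{data}.
\end{proof}

\section{Reduction to a scalar equation}\label{scalar}
We fix small constants $\delta_0\gg\delta_1\gg\delta_2\gg\delta$ and then large constants $m_0\ll K$, each depending on the previous ones. There are two parameters: $\tau\ge\tau_0(K)$ and $0<h\le\delta/\tau$. \emph{Unless indicated, constants do not depend on $K,\tau,h$.}

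Rescale space and time by $\delta$. Then cut off the deviations of $c_P,\mu_j,\rho_j$ from their common values at $0$, using one cutoff equal to $1$ for $|x|\le10$ and to $0$ for $|x|\ge11$. We get two media on $\R^3$ with the same $c_P$. They are $O(\delta)$-close in every $C^k$ to one constant medium, and
\begin{equation}\label{D}
0\in D\subset\{|x|\le11,\ x_3\le C\delta|x|^2\},
\end{equation}
with $C$ independent of $\delta$. By finite speed, the cutoff does not change the Green kernels for $|x|,|y|\le1$ and $t\le5$. The differences of the coefficients are pointwise $O(|q|)$, where $q=(q_1,q_2)$ is given by
\[
q_1=\frac{\rho_1-\rho_2-4c_P^{-2}(\mu_1-\mu_2)}{\rho_1\rho_2},\qquad q_2=\frac{\mu_1-\mu_2}{\rho_1\rho_2}.
\]
We shall contradict \eqref{D} by showing that $q=0$ near $0$.

Put $\widehat P_j=\rho_j-h^2\nabla\cdot\sigma_j$, so that $\widehat P_j^{-1}=h^{-2}\int_0^\infty e^{-t/h}G_j\,\mathrm dt$. Let $\mathsf d=h\nabla\cdot{}$ and write
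\[
\widehat P_j=\mathcal S_j-(\lambda_j+\mu_j)h\nabla\mathsf d,\qquad
\mathsf d\rho_j^{-1}\widehat P_j=(1-h^2c_P^2\Delta)\mathsf d+hR_j'.
\]
Here $\mathcal S_j$ equals $\rho_j-h^2\mu_j\Delta$ up to $h$ times a semiclassical differential operator of order one, and $R_j'$ is a semiclassical differential operator of order two. Inserting $I=\mathcal S_j^{-1}(\widehat P_j+(\lambda_j+\mu_j)h\nabla\mathsf d)$ after $R_j'$ gives the exact identity
\begin{equation}\label{inter}
Q_j\mathsf d=\mathcal J_j\widehat P_j,\qquad Q_j=1-h^2c_P^2\Delta+hR_j,\qquad \mathcal J_j=\mathsf d\rho_j^{-1}-hR_j'\mathcal S_j^{-1},
\end{equation}
with $R_j=R_j'\mathcal S_j^{-1}(\lambda_j+\mu_j)h\nabla$.

We work on $\R^3_x\times\R^3_y$. Operators with index $1$ act in $x$, and those with index $2$ act in $y$. A \emph{weight} is a real function $f$ with Lipschitz constant at most $1.1$ in each of $x,y$. For integers $|l|\le20$ let
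\[
\|u\|_{l,f}^2=h^{-6}\int_{\R^6}e^{2f(a)/h}\big\|\chi\big(\tfrac{\cdot-a}h\big)u\big\|^2_{H^l_h}\,\mathrm da,
\]
where $\chi$ is a fixed bump function and $H_h^l$ is the semiclassical Sobolev space. This norm is equivalent to $\|e^{f/h}u\|_{H^l_h}$ if $\partial^\alpha f=O(h^{1-|\alpha|})$ for $\alpha\neq0$.

For $|\alpha|\le2$, the operators $(h\partial)^\alpha\mathcal S_j^{-1}$ and $(h\partial)^\alpha(2+Q_j)^{-1}$ are uniformly bounded in all these norms. So is $(h\partial)^\alpha\widehat P_j^{-1}$, if the Lipschitz constant of $f$ in the variable concerned is at most $1-\delta_2/10$. Indeed, for the constant medium these are convolutions whose kernels decay at the rates $e^{-|x|/(c_Sh)}$, $e^{-\sqrt3|x|/h}$ and $e^{-|x|/h}$, and $1/c_S>9/8$. The general case follows by a Neumann series. Consequently $R_j$ and $\mathcal J_j$ have order one, and
\[
E=(1+Q_1/2)^{-5}(1+Q_2/2)^{-5}
\]
gains ten derivatives. The same holds for the transposes.

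Let $\cV$ and $\cW$ be the Schwartz kernels of $\widehat P_1-\widehat P_2$ and $\widehat P_2^{-1}-\widehat P_1^{-1}$, regarded for this purpose as operators on $\R^3$. Then $\cW=\widehat P_1^{-1}\widehat P_2^{-1}\cV$ on $\R^6$, and
\begin{equation}\label{V}
\la\cV,u\otimes u'\ra=\int(\rho_1-\rho_2)u\cdot u'+(\lambda_1-\lambda_2)\,\mathsf du\,\mathsf du'+2h^2(\mu_1-\mu_2)\,\varepsilon(u):\varepsilon(u').
\end{equation}
By the trace theorem on the diagonal,
\begin{equation}\label{Vbound}
\|\cV\|_{-4,f}\le Ch^{-3/2}\|e^{f(x,x)/h}q\|_{L^2}.
\end{equation}
Define scalar kernels $\cU=E\mathsf d_1\mathsf d_2\cW$ and $\mathcal F=E\mathcal J_1\mathcal J_2\cV$. By \eqref{inter}, $Q_1Q_2\cU=\mathcal F$. We shall use the commuting operators
\[
A=\tfrac12(Q_1+Q_2),\qquad B=Q_1-Q_2.
\]

\section{Weighted estimates in two variables}\label{weights}
Let $X=(x+y)/2$, $Y=x-y$, $b=1/20$, and
\[
m=\frac1h\Big(\frac{|Y|^2+m_0^2h^2}{1+|Y|^2}\Big)^{1/2}\ge m_0,\qquad n=m+\tau,\qquad\epsilon=hn,\qquad L=(\epsilon^2-h^2\Delta_X)^{1/2}.
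\]
All cutoffs below take values in $[0,1]$. Let $\chi_0\in C_c^\infty(\{|x|<\delta_1\})$ equal $1$ for $|x|\le\delta_1/2$. For $0\le s\le1$ put
\[
Z=Z_s(X,Y)=X_3-\delta_2+2s\delta_2(1-|X|^2)\chi_0(X)\chi_0(Y).
\]
By \eqref{D}, $Z_0(\cdot,0)\le-\delta_2/2$ on $D$, whereas the maximum of $Z_1(\cdot,0)$ on $D$ is $\delta_2$ and is attained only at $0$.

In the next definitions, inner products and derivatives are those of $g_P$ at $X$, with $\chi_0(Y)$ frozen. Fix a horizontal unit vector $\mathbf e$. Let $v$ be the normalized projection of $\mathbf e$ onto $(\nabla Z)^\perp$, and set $a=\nabla_vv$ and $a'=2\nabla Z-a$. The symmetric map
\[
M=\tfrac12I-\frac{a\otimes a'+a'\otimes a-\la a,a'\ra I}{2|a'|^2}\quad\text{of }v^\perp
\]
is close to $\frac12I$, and we have the exact identities
\begin{equation}\label{tune}
\la v,\nabla Z\ra=0,\qquad M(2\nabla Z-a)=\nabla Z-a.
\end{equation}
Write $Y=\ell v+Y_\perp$ with $Y_\perp\perp v$, and put
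\[
N=(\ell^2+\la MY_\perp,Y_\perp\ra)^{1/2},\quad w=\Big(\frac{m_0h}N\Big)^b,\quad S=Z+\delta_0\frac{|Y_\perp|^2}{N^2},\quad F=\delta_0(S^2+w^2)^{5/8}.
\]
Let $N_0$ be the function $N$ for the Euclidean metric, $v=\mathbf e$ and $M=\frac12I$. Define $\phi$ by $\phi(0)=0$ and $\phi'(z)=\frac32+\frac12\tanh(2K(z-\delta_2))$. Let $\chi_1(X,Y)$ equal $1$ for $|X|,|Y|\le2\delta_1$ and be supported in $|X|,|Y|\le3\delta_1$. Let $\chi_2$ vanish on $[0,1]$, equal $1$ on $[2,\infty)$, and satisfy $|\chi_2'|\le2$. Our weights are
\begin{equation}\label{Phi}
\begin{split}
\Phi=\Phi_s={}&\tau h\,\phi(Z)+\chi_1\,\chi_2\Big(\frac N{m_0h}\Big)N\,(1+Z-w+F)\\
&+(1-\chi_1)(1-\delta_1)(N_0^2+m_0^2h^2)^{1/2}.
\end{split}
\end{equation}
The main term is $N(1+Z)$. Where $Z>0$ it grows faster than $P$-waves decay, and the deformation in $s$ pushes this region into $D$. The identities \eqref{tune} make this term weakly pseudoconvex to leading order at $Z=0$, and $w$ and $F$ make it strictly so.

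The following properties are read off from \eqref{Phi}, using $|\nabla_YN|\le1+O(\delta)$ and $0\le F\le C\delta_0(|Z|+w+|Y_\perp|^2/N^2)$. We write $\varphi(X)=\phi(Z_1(X,0))$.
\begin{enumerate}
\item[(a)] $\Phi_s$ has Lipschitz constant at most $1.05$ in each of $x,y$, and $\Phi_s=\tau h\phi(Z_s)+O(h)$ on $\{Y=0\}$.
\item[(b)] $\partial_s\Phi_s$ is supported in $|X|,|Y|\le\delta_1$, with $|\partial_s\Phi_s|\le C\epsilon$ and $|\nabla_X\partial_s\Phi_s|\le Cn^b\epsilon$.
\item[(c)] $\Phi_0\le f_0+6\delta_1X_3\mathbf 1_{\mathcal K}+Ch$, where $f_0=\tau h\phi(Z_0)+(1-\delta_2/5)|Y|$ and $\mathcal K=\supp\chi_1\cap\{X_3\ge\delta_2/2\}$.
\item[(d)] $\Phi_1\ge\tau h\varphi(X)+\mathbf e\cdot Y+\delta_2|Y|/4-Ch$ for $|X|\le\delta$ and $|Y|\le\delta_1/2$.
\end{enumerate}

Let $A_0,B_0$ be the differential operators obtained from $e^{\Phi/h}Ae^{-\Phi/h}$ and $e^{\Phi/h}Be^{-\Phi/h}$ by omitting $R_1,R_2$. Let $\mathsf A,\mathsf B$ be the half sum and the difference of the symbols
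\[
1-c_P(x)^2(\nabla_x\Phi-\ii\xi_x)^2,\qquad1-c_P(y)^2(\nabla_y\Phi-\ii\xi_y)^2,
\]
and let $\mathsf L=(\epsilon^2+|\xi_X|^2)^{1/2}$ with $\xi_X=\xi_x+\xi_y$. The next two lemmas hold uniformly in $s$ and are proved in the appendix.

\begin{lemma}\label{levi}
Suppose $|X|,|Y|\le2\delta_1$ and $|\mathsf A|+|\mathsf B|/\mathsf L\le m^{-3b}$ at a point of $T^*\R^6$. Let $\mathsf Q=\alpha\mathsf A+\beta\mathsf B$ with constants $\alpha,\beta\in\mathbb C$. Then at that point, with $c>0$ independent of $m_0$,
\[
\frac h\ii\{\overline{\mathsf Q},\mathsf Q\}\ge c\,m^{-1-2b}\big(|\alpha|^2+\mathsf L^2|\beta|^2\big).
\]
\end{lemma}

For $u=(u_1,u_2)$ put $[u]_\kappa^2=\|n^\kappa u_1\|_{L^2}^2+\|n^\kappa Lu_2\|_{L^2}^2$.

\begin{lemma}\label{subell}
Let $0\le\kappa\le1$. If $[u]_0<\infty$ and $u$ is supported in $|X|,|Y|\le\frac32\delta_1$, then
\[
[u]_\kappa\le C\|m^{3/5}n^\kappa(A_0u_1+B_0u_2)\|_{H_h^{-2}}+C\|m^{3/5}n^\kappa L^{-1}(B_0^*u_1-A_0^*L^2u_2)\|_{H_h^{-2}}.
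\]
\end{lemma}

We now combine this estimate with the data. Set $\cM=\|e^{\tau\varphi}q\|_{L^2}+\tau^{1/2}$.

\begin{lemma}\label{solve}
There is $\omega=(\omega_1,\omega_2)$ with $A\omega_1+B\omega_2=\mathcal F$ and $[e^{\Phi_1/h}\omega]_0\le Ch^{-3/2}\cM$.
\end{lemma}

\begin{proof}
Let $I(s)$ be the infimum of $[e^{\Phi_s/h}\omega]_0^2$ over all solutions of $A\omega_1+B\omega_2=\mathcal F$.

\emph{Step 1: $I(0)\le Ch^{-3}$.} In this step ``bounded'' means $O(h^{-3/2})$. Since $f_0(x,x)\le0$ on $D$, \eqref{Vbound} shows that $\|\cW\|_{-4,f_0}$ is bounded. Let
\[
f_\pm=\tfrac1{50}\big(\pm(x_3-y_3)-\delta_2/400\big)_+,\qquad f=\Phi_0-f_+-f_-.
\]
By (c), $f\le f_0+Ch$ except on the compact set $\mathcal K\cap\{|x_3-y_3|\le X_3/100\}$. Near this set, Lemma \ref{delay} says that $G_1-G_2$ vanishes for $t<|Y|+X_3/70$, whereas $f\le|Y|+X_3/100$. Since $\|G_j(t)\|_{L^2\to L^2}\le Ct$, the contribution of this set to $\|\cW\|_{-4,f}$ is exponentially small. Hence $\|\cW\|_{-4,f}$ and $\|\cU\|_{4,f}$ are bounded.

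Take a partition of unity $\chi_++\chi_-=1$, depending on $x_3-y_3$, with $f_\pm=0$ on $\supp\chi_\pm$. Then
\[
Q_2\chi_+\cU=\chi_+Q_2\cU+\chi_-Q_2\chi_+\cU-\chi_+Q_2\chi_-\cU.
\]
The norm $\|Q_2\chi_\pm\cU\|_{2,\Phi_0-f_\mp}$ is bounded, so the last two terms are bounded in $\|\cdot\|_{2,\Phi_0}$. Next, $Q_2\cU=E\mathsf d_1\widehat P_1^{-1}\mathcal J_2\cV$ does not involve $\widehat P_2^{-1}$. It is therefore bounded with the weight $f_0+\dist(y,D)/20$. This weight is at least $\Phi_0-Ch$ on $\supp\chi_+$, because $\dist(y,D)\ge X_3/2$ on $\mathcal K\cap\supp\chi_+$. Thus $\omega'=Q_2\chi_+\cU$ is bounded in $\|\cdot\|_{2,\Phi_0}$, and by symmetry so is $\omega''=Q_1\chi_-\cU$. As $Q_1\omega'+Q_2\omega''=\mathcal F$, we may take $\omega=(\omega'+\omega'',\frac12(\omega'-\omega''))$.

\emph{Step 2: the minimizer.} For fixed $h$ the norms for different $s$ are equivalent, and the solutions form a closed affine subspace. So $I$ is continuous and the infimum is attained, say at $\omega$. Put $u=e^{\Phi_s/h}\omega$, and let $A_\Phi,B_\Phi$ be the full conjugated operators. They commute, so we may add $(B_\Phi g,-A_\Phi g)$ to $u$ for any test function $g$. Hence
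\[
A_\Phi u_1+B_\Phi u_2=e^{\Phi_s/h}\mathcal F,\qquad B_\Phi^*u_1-A_\Phi^*L^2u_2=0.
\]
Let $\chi,\chi'$ be cutoffs supported in $|X|,|Y|\le\frac32\delta_1$, with $\chi'=1$ near $\supp\chi$, and apply Lemma \ref{subell} to $\chi u$. The operators $A_0\chi-\chi A_\Phi$ and $B_0\chi-\chi B_\Phi$, and the analogous differences for the adjoints, are $h$ times operators of order one. Composed with $1-\chi'$ they are exponentially small, since by (a) we may add to the weight a small multiple of a truncated distance to $\supp\chi$. Also $[L^2,\chi]=-2h\nabla_X\chi\cdot h\nabla_X-h^2\Delta_X\chi$. Finally, $L$ has order one, $hL^{-1}$ is bounded by $Cn^{-1}$, and $m^{3/5}n^{-1}\le n^{-2/5}$. Together with \eqref{Vbound}, this gives
\[
[\chi u]_\kappa\le C[\chi'u]_{\kappa-2/5}+C[u]_0+C\tau^\kappa h^{-3/2}\|e^{\tau\phi(Z_s(\cdot,0))}q\|_{L^2}.
\]
We use this with $\kappa=\frac12$ and then with $\kappa=\frac1{10}$, starting from a cutoff $\chi$ equal to $1$ near $\supp\partial_s\Phi_s$. It follows that
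\begin{equation}\label{half}
[\chi u]^2_{1/2}\le CI(s)+C\tau h^{-3}\|e^{\tau\phi(Z_s(\cdot,0))}q\|^2_{L^2}.
\end{equation}

\emph{Step 3: the deformation.} We have $\|Lu_2\|^2=\|\epsilon u_2\|^2+\|h\nabla_Xu_2\|^2$. So by (b), the $s$-derivative of $[e^{\Phi_s/h}\omega]_0^2$ with $\omega$ fixed is at most $C[\chi u]_{1/2}^2$. This bounds the upper right derivative of $I$. By \eqref{half} and Gronwall's inequality,
\[
I(1)\le Ch^{-3}+Ch^{-3}\int|q(X)|^2\int_0^1\tau e^{2\tau\phi(Z_s(X,0))}\,\mathrm ds\,\mathrm dX.
\]
Where $Z_1\le0$, the inner integral is at most $\tau$. At points of $D$ where $Z_1>0$, we have $\partial_sZ_s=Z_1-Z_0\ge\delta_2/2$, so it is at most $Ce^{2\tau\varphi}$. Thus $I(1)\le Ch^{-3}\cM^2$.
\end{proof}

\section{\textit{P}-waves and proof of the main theorem}\label{final}
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $0$ and be supported in a ball whose radius is small depending on $K$. Let $\Pi_j$, $j\ge0$, be a smooth dyadic decomposition of the identity, with $\Pi_j$ localizing to frequencies $2^{j-1}\tau\le(\tau^2+|\eta|^2)^{1/2}\le2^{j+1}\tau$.

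\begin{lemma}\label{test}
For $k=1,2$ and all $j\geq0$,
\[
\|\Pi_j(\chi e^{\tau\varphi}\Delta^kq_k)\|_{L^2}\le C(2^j\tau)^{2k}\,\cM/\tau.
\]
\end{lemma}

\begin{proof}
Let $h$ be $2^{-j}\delta/\tau$ or $2^{-j-1}\delta/\tau$. It suffices to prove, for both values, that
\begin{equation}\label{goal}
\Big|\int(h^2\Delta q_1+h^4\Delta^2q_2)\,e^{\tau\varphi}\chi\,\Pi_jg\Big|\le C\cM/\tau\qquad\text{whenever }\|g\|_{L^2}=1.
\end{equation}
Let $\Op$ be semiclassical Weyl quantization in $X$. Then $e^{-\tau\varphi}h\nabla_Xe^{\tau\varphi}=\Op(\Xi)$, with $\Xi=\tau h\nabla\varphi+\ii\xi_X$. Note that $\nabla\varphi(0)=\frac32e_3$. After splitting $\Pi_j$ into a bounded number of pieces, we may assume that on the microsupport of $\chi\Pi_j$ the vector $\Xi$ stays close to a fixed $\Xi^0$. Here $\delta/8\le|\Xi^0|\le4\delta$ and $\re\Xi^0$ is vertical. Choose the horizontal vector $\mathbf e$ of Section \ref{weights} orthogonal to $\Xi^0$. By the implicit function theorem there is $\zeta(X,\Xi)$, holomorphic in $\Xi$ near $\Xi^0$, with
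\[
\zeta\cdot\Xi=0,\qquad\zeta^2+\Xi^2/4=c_P(X)^{-2},\qquad|\zeta-\mathbf e|\le\delta_2/8.
\]
Thus $\zeta_1=\zeta+\Xi/2$ and $\zeta_2=-\zeta+\Xi/2$ satisfy $\zeta_1^2=\zeta_2^2=c_P^{-2}$. Let $\tilde\chi(X)$ and $\hat\chi(X,\xi_X)$ be slightly larger cutoffs, equal to $1$ near that microsupport, and put
\[
\mathcal G(X,Y)=\tilde\chi(X)\chi_0(2Y)\,e^{\tau\varphi(X)}\Op\big(\hat\chi\,e^{\zeta\cdot Y/h}\big)\chi\Pi_jg.
\]
By (d), $e^{-\Phi_1/h}\mathcal G$ decays like $e^{-\delta_2|Y|/8h}$. This absorbs all powers of $|Y|/h$.

The operators $h\nabla_x$ and $h\nabla_y$ act on $\mathcal G$ by multiplying the symbol by $\zeta_1$ and $\zeta_2$, with relative error $O(h)$. The constant here does not depend on $K$, for the following reasons. Derivatives of the cutoffs contribute $O_K(h^\infty)$. The components of $\Xi$ Poisson commute, so $\nabla^2\varphi$ does not occur in the first order term of the Weyl product of holomorphic functions of $\Xi$. Finally, the $L^2$ norm of an operator is bounded by a constant times the supremum of its symbol plus $O_K(h^{1/2})$, and $\tau\ge\tau_0(K)$. Therefore
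\begin{equation}\label{quasi}
\|\mathcal G\|_{8,-\Phi_1}\le Ch^{3/2},\qquad\|Q_1^t\mathcal G\|_{6,-\Phi_1}+\|Q_2^t\mathcal G\|_{6,-\Phi_1}\le Ch^{5/2}.
\end{equation}
Since $L\ge\tau h$, Lemma \ref{solve} gives
\[
|\la\mathcal F,\mathcal G\ra|=|\la\omega_1,A^t\mathcal G\ra+\la\omega_2,B^t\mathcal G\ra|\le C\cM/\tau.
\]

On the other hand, $I-E$ is a combination of $Q_1$ and $Q_2$ with bounded coefficients commuting with them. By \eqref{inter}, \eqref{Vbound} and \eqref{quasi},
\[
\la\mathcal F,\mathcal G\ra=\big\la\cV,\ \rho_1(x)^{-1}\rho_2(y)^{-1}\,h\nabla_x\otimes h\nabla_y\,\mathcal G\big\ra+O(h\cM).
\]
We have $\zeta_1\cdot\zeta_2=\frac12\Xi^2-c_P^{-2}$ and $\lambda_j=c_P^2\rho_j-2\mu_j$. So \eqref{V} produces on the diagonal the symbol
\[
\frac{(\rho_1-\rho_2)\zeta_1\cdot\zeta_2+(\lambda_1-\lambda_2)c_P^{-4}+2(\mu_1-\mu_2)(\zeta_1\cdot\zeta_2)^2}{\rho_1\rho_2}=\tfrac12q_1\Xi^2+\tfrac12q_2(\Xi^2)^2.
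\]
Integration by parts now gives \eqref{goal}.
\end{proof}

We finish with a Carleman estimate for $\Delta^2$, in the manner of Protter \cite{Pr}. Let $\Delta_\varphi=e^{\tau\varphi}\Delta e^{-\tau\varphi}$ and $\|u\|_{(l)}=\|(\tau^2-\Delta)^{l/2}u\|_{L^2}$. Near $0$ we have $\nabla^2\varphi\ge\frac K2\nabla Z_1\otimes\nabla Z_1-C$. The commutator of the symmetric and antisymmetric parts of $\Delta_\varphi$ has the quadratic form
\[
4\tau\int\nabla^2\varphi(\nabla u,\nabla\bar u)+4\tau^3\int\nabla^2\varphi(\nabla\varphi,\nabla\varphi)|u|^2+O_K(\tau)\|u\|^2.
\]
Also $\|u\|_{(2)}\le C\|(\Delta+\tau^2|\nabla\varphi|^2)u\|+C\tau^2\|u\|$. For $u$ supported in a small ball, these facts give
\begin{equation}\label{carl}
\|u\|_{(l+2)}\le C(\tau/K)^{1/2}\|\Delta_\varphi u\|_{(l)}
\end{equation}
when $l=0$. For other $l$, apply this case to a cutoff of $(\tau^2-\Delta)^{l/2}u$. The commutators are $O_K(\tau^{-1})\|u\|_{(l+2)}$ and are absorbed.

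Put $u_k=\chi e^{\tau\varphi}q_k$ and $f_k=\chi e^{\tau\varphi}\Delta^kq_k$. Choose $0<\varphi_*<\varphi(0)$ strictly larger than the supremum of $\varphi$ on $D\cap\{\chi\ne1\}$. Then $\Delta_\varphi^ku_k-f_k=O_K(\tau^{-2}e^{\tau\varphi_*})$ in $L^2$. Summing Lemma \ref{test} over $j$ gives
\[
\tau\|f_k\|_{(-2k-1)}\le C\cM/\tau,\qquad\|f_k\|_{(-2k)}\le C\tau^{-1/4}\cM+1.
\]
For the second bound we used almost orthogonality for $j\le\tau^{3/2}$, and $\|f_k\|_{L^2}\le Ce^{C\tau}$ for larger $j$. By ellipticity at high frequencies and \eqref{carl},
\begin{align*}
\|u_k\|_{L^2}&\le C\|\Delta^k_\varphi u_k\|_{(-2k)}+C\tau\|u_k\|_{(-1)}\\
&\le C\|\Delta^k_\varphi u_k\|_{(-2k)}+C\frac{\tau^2}K\|\Delta^k_\varphi u_k\|_{(-2k-1)}\le C(\tau^{-1/4}+K^{-1})\cM+C_Ke^{\tau\varphi_*}.
\end{align*}
But $\cM\le\|u_1\|+\|u_2\|+C_Ke^{\tau\varphi_*}$. Fixing $K$ large, we get $\cM=O(e^{\tau\varphi_*})$ as $\tau\to\infty$. Hence $q=0$ on $\{\varphi>\varphi_*\}$, which is a neighborhood of $0$. This contradicts \eqref{D} and proves Theorem \ref{main}.\qed

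\appendix
\section{Proof of lemmas}

\begin{proof}[Proof of Lemma \ref{levi}]
Inner products, extended bilinearly, and covariant derivatives refer to $g_P$. Constants are absolute until the last line. We write $o(1)$ for a quantity that is made arbitrarily small by the choice of $\delta_1$ and the later parameters.

We freeze $\chi_0(Y)$. This is harmless, because it varies only where $|Y|\ge\delta_1/2$. There the quantities $\ell,\varpi,t$ below are $\gtrsim\delta_1$, so the neglected terms, which have relative size $O_{\delta_1}(\delta_2)$, fit in the displayed errors.

\emph{Step 1: location of the point.} Let $\zeta_1,\zeta_2$ be the vectors dual to $\mathrm d_x\Phi-\ii\xi_x$ and $\mathrm d_y\Phi-\ii\xi_y$. Transport them in parallel to $X$ along the segment $[x,y]$, and write the results as $\pm\zeta+\Xi/2$, with $\zeta=p+\ii\xi$ and $\Xi=\pi+\ii\eta$. Then
\[
\mathsf A=1-\la\zeta,\zeta\ra-\tfrac14\la\Xi,\Xi\ra,\qquad\mathsf B=-2\la\zeta,\Xi\ra.
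\]
Regard $Y$ as a tangent vector at $X$. Then $p$ and $\pi$ are the vertical and horizontal gradients of $\Phi$, up to $O(\delta|Y|\epsilon)$ and $O(\delta|Y|^2)$ respectively. The real part of $\mathsf A$ gives
\[
|p|^2=1+|\xi|^2+\tfrac14|\eta|^2+O(\epsilon^2+m^{-3b}).
\]
If $N\le2m_0h$, then $|p|\le\frac12$, which is impossible. So $\chi_2=1$ and $w\ge m^{-b}$. With $\Theta=|Y_\perp|/N$, differentiating \eqref{Phi} gives
\[
|p|^2=(1+Z-(1-b)w)^2(1-\tfrac14\Theta^2)+O(\delta_0)(|Z|+w+\Theta^2)+O(\epsilon^2).
\]
Therefore
\begin{equation}\label{loc}
w+\Theta^2+|\xi|^2+|\eta|^2+\epsilon^2\simeq|Z|+\epsilon^2\lesssim\delta_1,\qquad Z\ge-C\epsilon^2.
\end{equation}
Replacing $v$ by $-v$ if necessary, assume $\ell>0$. Put
\[
\theta=Y_\perp/\ell,\qquad\varpi=(w+\ell\epsilon)^{1/2},\qquad t=|\theta|+|\xi|+\varpi,\qquad t_*=t+|\eta|+\epsilon=o(1).
\]
We express $\theta$ in a smooth orthonormal frame of $v^\perp$.

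The function $F$ is convex in $(S,w)$, and $|F_S|+|F_w|\lesssim t_*^{1/2}$. Replace $F$ and $\phi$ by their tangent affine functions at our point. This keeps $\mathrm d\Phi$, and removes from the Hessian a nonnegative term containing $\phi''$ and the term $NF''(\dot S,\dot w)\ge0$. We denote $\ell$ times the latter by $\mathcal C$. What remains is $\ell H(X,\theta,\ell)+\tau h\phi'Z$ plus a constant. Here $H$ is even in $\theta$ and has bounded derivatives in $(X,\theta,\log\ell)$. With
\[
k=(1+F_S)\nabla Z,\qquad M_1=M+2\delta_0F_SI,\qquad\vartheta=M_1\theta,
\]
we have
\begin{equation}\label{H}
\begin{gathered}
H_\theta=\vartheta+O(t_*^2|\theta|),\quad H_{\theta\theta}=M_1+O(t_*^2),\quad H_{X\theta}=O(|\theta|),\quad\ell H_{\ell\theta}=O(w|\theta|),\\
H_X=k+O(|\theta|^2),\quad\partial_\ell(\ell H_X)=k+O(|\theta|^2),\quad H_{XX}=(1+F_S)\nabla^2Z+O(|\theta|^2),\\
\partial_\ell(\ell H)=1+O(t_*^2),\qquad\ell\,\partial_\ell^2(\ell H)\simeq w.
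\end{gathered}
\end{equation}
In particular
\begin{equation}\label{ppi}
p=(1+O(t_*^2))v+\vartheta+O(t_*t),\qquad\pi=\ell k+\tau h\phi'\nabla Z+O(\ell t).
\end{equation}
So $|\pi|\simeq\epsilon$, $|\Xi|\simeq\mathsf L$ and, by \eqref{tune}, $\la p,\pi\ra=O(t\epsilon)$. The smallness of $\im\mathsf A$ and $\mathsf B$ now gives
\begin{equation}\label{orth}
\la p,\xi\ra=O(\epsilon|\eta|+\varpi^2),\qquad\la\xi,\eta\ra=O(t\epsilon+\varpi^2|\Xi|),\qquad\la v,\Xi\ra=O(t|\Xi|).
\end{equation}

\emph{Step 2: the velocities.} In normal coordinates at $x$ and $y$ one finds $\frac1\ii\{\overline{\mathsf Q},\mathsf Q\}=8\mathcal L$, where $\mathcal L$ is the Hermitian form $\operatorname{Hess}\Phi$ evaluated at
\[
(\dot x,\dot y)=\big((\tfrac\alpha2+\beta)\zeta_1,\ (\tfrac\alpha2-\beta)\zeta_2\big).
\]
Dots denote derivatives along a pair of geodesics, extended to complex velocities by linearity, and $\mathrm D$ is the covariant derivative along $X$. Let $V=|\alpha|+|\beta||\Xi|$, so that $|\dot Y|+\ell|\dot X|\lesssim V$. The Christoffel symbols are $O(\delta)$ in $C^3$. Expanding the parallel transport and the two geodesic equations about $X$, we get
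\begin{gather}
\dot X=\beta\zeta+\tfrac14\alpha\Xi+O(\delta\ell V),\qquad\mathrm DY=\alpha\zeta+\beta\Xi+O\big(\delta\ell^2(|\alpha|+|\beta|)\big),\label{vel}\\
\mathrm D\dot X=O(\delta V^2),\qquad\mathrm D^2Y+R(Y,\dot X)\dot X=O(\delta\ell V^2),\label{acc}
\end{gather}
where $R$ is the curvature. Put $J=\ell\dot\theta$, $U=\ell\dot X$, $\beta'=\ell\beta$, and
\[
\cN^2=|J|^2+\ell\epsilon|\beta|^2+\varpi^2|\alpha|^2,\qquad\mathcal R=\cN+\epsilon(|\alpha|+|\beta|),\qquad\mathcal E=t_*\cN^2+\delta\varpi^2|\alpha|^2.
\]
Then $U=\beta'v+O(t_*\cN)$ and $\ell(|\alpha|+|\beta|)\mathcal R\lesssim\cN^2$. Let $\flat$ denote projection onto $v^\perp$ along $Y$. Since $\mathrm DY=\dot\ell(v+\theta)+J+\nabla_Uv+O(|\theta||U|)$, \eqref{vel} gives
\begin{equation}\label{J}
J=\alpha\zeta^\flat+\beta\Xi^\flat-\beta'a+O(t_*\cN),\qquad\dot\ell=\la v,\alpha\zeta+\beta\Xi\ra+O(t_*\cN).
\end{equation}
Here $p^\flat=\vartheta-\theta+O(t_*t)$, so $t\lesssim|\zeta^\flat|+\varpi+\epsilon$ by \eqref{orth}. Hence
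\begin{equation}\label{cmp}
|\beta||\Xi|\lesssim\cN+t|\alpha|,\qquad t|\alpha|\lesssim\mathcal R+|\beta||\eta|.
\end{equation}

We claim that
\begin{equation}\label{key}
|\alpha||\xi|\lesssim\mathcal R.
\end{equation}
If $|\eta|\le\epsilon$, this follows from \eqref{cmp}. Otherwise let $\mathbf n$ be a real unit vector orthogonal to $Y$ and $\eta$. Then $p,\eta/|\eta|,\mathbf n$ is a nearly orthonormal basis. The first two components of $\alpha\xi$ are $O(\mathcal R)$ by \eqref{orth} and \eqref{cmp}. Pairing \eqref{J} with $\mathbf n$ gives $\alpha\la\zeta,\mathbf n\ra=O(\mathcal R)$, which bounds the third.

Write $\alpha\bar\beta'=z_1+\ii z_2$. By \eqref{key}, $|\alpha\beta'|(|\xi|+\varpi)\lesssim\cN^2$. Multiply \eqref{J} by $\bar\beta'$ and take real parts. This shows first that $t|z_1|\lesssim\cN^2$, and then that
\begin{equation}\label{real}
z_2\xi_\perp=z_1(\vartheta-\theta)-\re(\bar\beta'J)+|\beta'|^2(k-a)+\tau h\phi'\ell|\beta|^2\nabla Z+O(\mathcal E).
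\end{equation}
We also need the real vector $\mathbf w=\re(\overline{\dot\ell}\,U)$. By \eqref{orth} and \eqref{key},
\[
\dot\ell=\alpha\la v,p\ra+\ii\beta\la v,\eta\ra+O(t_*\mathcal R).
\]
The middle term contributes $\la v,\eta\ra\big(\ell|\beta|^2\xi+\frac14z_1\eta+\frac14z_2\pi\big)+O(\mathcal E)$ to $\mathbf w$. This is $O(\mathcal E)$ by \eqref{orth}, \eqref{cmp}, \eqref{key} and $t|z_1|\lesssim\cN^2$. Thus
\begin{equation}\label{w}
\mathbf w=z_1\big((1+O(t_*^2))v+\vartheta\big)+z_2\xi_\perp+\tfrac14\ell|\alpha|^2\pi+O(\mathcal E),\qquad|\theta||\mathbf w|\lesssim\cN^2.
\end{equation}

\emph{Step 3: the Hessian.} The accelerations \eqref{acc} contribute $O(\mathcal E)$ to $\ell\mathcal L$. This is because $V\lesssim|\alpha|+\cN$, and $U$ is parallel to $Y$ up to $O(t_*\cN)$. So we may compute as if $\mathrm D\dot X=\mathrm D^2Y=0$. For real velocities,
\begin{align*}
\ddot\ell&=2\la\nabla_{\dot X}v,J+\dot\ell\theta\ra+\ell|\nabla_{\dot X}v|^2+O(\ell|\theta||\dot X|^2),\\
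(\ell\theta)\ddot{\ }&=-2\dot\ell\,\nabla_{\dot X}v+O\big(|J||\dot X|+|\theta||\dot\ell\dot X|+\ell|\dot X|^2\big),\\
(\ell H)\ddot{\ }&=\big(\partial_\ell(\ell H)-H_\theta\theta\big)\ddot\ell+H_\theta(\ell\theta)\ddot{\ }+\ell^{-1}H_{\theta\theta}(J,J)+2H_{X\theta}(\dot X,J)\\
&\quad+\ell H_{XX}(\dot X,\dot X)+2\partial_\ell(\ell H_X)\dot\ell\dot X+2H_{\ell\theta}\dot\ell J+\partial_\ell^2(\ell H)\dot\ell^2.
\end{align*}
We apply this to the real and imaginary parts of the velocity and add. Each term containing the product $\dot\ell\dot X$, including the error terms, becomes a linear function of $\mathbf w/\ell$. Using \eqref{H}, \eqref{w} and $\nabla^2Z(v,v)=-\la a,\nabla Z\ra$, we obtain
\begin{align*}
\ell\mathcal L\ge{}&\la M_1J,\bar J\ra+2\re\bar\beta'\la a,J\ra-|\beta'|^2\la a,k-a\ra+2\la k,\mathbf w\ra+2\la\theta-\vartheta,\nabla_{\mathbf w}v\ra\\
&+cw|\alpha|^2+\mathcal C-o(1)\tau h\ell|\beta|^2-C\mathcal E.
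\end{align*}
Insert \eqref{w}, eliminate $z_2\xi_\perp$ by \eqref{real}, and note that $\la k,\pi\ra\simeq\epsilon$. Set
\[
J_*=J-\beta'(2k-a),\qquad\mathbf r=M_1(2k-a)-(k-a).
\]
Completing the square gives
\begin{align*}
\ell\mathcal L\ge{}&\la M_1J_*,\bar J_*\ra+\big\la\mathbf r,\ 2\re(\bar\beta'J_*)+|\beta'|^2(2k-a)+2z_1\theta\big\ra\\
&+c\varpi^2|\alpha|^2+c\tau h\ell|\beta|^2+\mathcal C-Ct_*\cN^2.
\end{align*}
By \eqref{tune}, $\mathbf r=4\delta_0F_S(\nabla Z+o(1))$. With $\theta_3=\la\nabla Z,\theta\ra$ and $\cN_*^2=|J_*|^2+\varpi^2|\alpha|^2+\tau h\ell|\beta|^2$, we conclude that
\begin{equation}\label{almost}
\ell\mathcal L\ge c\,\cN_*^2+8\delta_0F_S\big(|\beta'|^2+z_1\theta_3\big)+\mathcal C-\big(Ct_*+o(1)|F_S|\big)\cN^2.
\end{equation}
Note that $\cN^2\simeq\cN_*^2+|\beta'|^2$.

\emph{Step 4: positivity.} Let $C_1$ be a large absolute constant. If $\tau h\ge\ell/10$, then $\cN\lesssim\cN_*$. If $\tau h<\ell/10$, then \eqref{ppi} and \eqref{J} give
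\[
(\ell+|\eta|)|\beta|\lesssim|J_*|+t|\alpha|+t_*\cN.
\]
Multiplying by $\ell/(\ell+|\eta|)$, we again get $\cN\lesssim\cN_*$ provided that $t\le C_1(\varpi+|\eta|)$. In both cases \eqref{almost} yields $\ell\mathcal L\gtrsim\cN^2$.

There remains the case $\tau h<\ell/10$ and $t>C_1(\varpi+|\eta|)$. Now $t_*\simeq t$, and \eqref{loc} gives $S\simeq Z\simeq t^2$. Hence $F_S\simeq\delta_0t^{1/2}$ and $\mathcal C\gtrsim F_St^{-2}|\ell\dot S|^2$. Moreover,
\[
\ell\dot S=\la\nabla Z,U\ra+2\delta_0\la\theta,J\ra+O(t^2\cN)=\beta'\big(\la\nabla Z,\zeta\ra+4\delta_0\theta_3\big)+O(t\cN_*)+o(1)t\cN,
\]
and $\re\la\nabla Z,\zeta\ra=\frac12\theta_3+o(1)t$. Put $\varsigma=|\theta_3|/t$, so that $|z_1\theta_3|\lesssim\varsigma\cN^2$. Then \eqref{almost} gives
\[
\ell\mathcal L\ge c\,\cN_*^2+F_S|\beta'|^2\big(8\delta_0-C\delta_0\varsigma+c\varsigma^2-o(1)\big).
\]
For small $\delta_0$ the bracket is at least $\delta_0$.

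In all cases $\ell\mathcal L\gtrsim\delta_0^2\varpi^{1/2}\cN^2$. By \eqref{cmp}, this is $\gtrsim\delta_0^2\varpi^{5/2}(|\alpha|^2+\mathsf L^2|\beta|^2)$. Since $\varpi^2\ge m^{-b}$ and $\ell\simeq hm$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{subell}]
We use the semiclassical form of the Weyl calculus \cite[Sections 18.4--18.6]{Ho2} for the metric
\[
n^{2b}|\mathrm dX|^2+m^{2b}(hm)^{-2}|\mathrm dY|^2+\epsilon^{-2}|\mathrm d\xi_X|^2+|\mathrm d\xi_Y|^2.
\]
Its coefficients depend only on $Y$, and $|\nabla_Ym|\le C/h$. So it is uniformly slowly varying and temperate, and its Planck function is at most $m^{b-1}$. The weights $m$, $n$, $\mathsf L$ and $\la\xi\ra$ are admissible, where now $\xi=(\xi_X,\xi_Y)$.

Each derivative of $F$ beyond the first costs at most a factor $Cw^{-1}\le Cm^b$. Each derivative of $\phi$ beyond the first costs $CK\le C\tau^b$, and $m\gtrsim\tau$ wherever $Z$ depends on $Y$. Hence $\nabla_Y\Phi\in S(1)$ and $\nabla_X\Phi\in S(\epsilon)$, with bounds independent of $m_0$ and $K$. Since $c_P(x)^2-c_P(y)^2\in S(\epsilon)$, the symbols
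\[
t_1=\la\xi\ra^{-2}\mathsf A,\qquad t_2=\la\xi\ra^{-2}\mathsf B/\mathsf L
\]
belong to $S(1)$. Let $T_j$ be their Weyl quantizations, and put $\tilde u=m^{3/5}n^\kappa(u_1,Lu_2)$. Up to errors $O(\|m^{b-1}\tilde u\|)$, the two norms on the right side of the lemma are
\[
\|T_1\tilde u_1+T_2\tilde u_2\|\quad\text{and}\quad\|T_2^*\tilde u_1-T_1^*\tilde u_2\|.
\]
The sum $\Sigma$ of their squares satisfies
\[
\Sigma=\sum_{j,k}\|T_j^*\tilde u_k\|^2+\sum_{j,k}([T_k^*,T_j]\tilde u_j,\tilde u_k).
\]

Let $\chi_3\ge0$ be smooth, vanish near $\{|X|,|Y|\le\frac32\delta_1\}$, and equal $1$ outside $\{|X|,|Y|\le2\delta_1\}$. By pseudolocality, $\|\chi_3\tilde u\|\le C\|m^{-1}\tilde u\|$. Insert the factor $m^{-1/2+5b}\le1$ in the first sum. We find that $\Sigma+C\|m^{-1}\tilde u\|^2$ dominates the quadratic form of an operator whose matrix symbol, modulo $S(m^{-2+11b})$, is
\[
m^{-1+10b}\big(|t_1|^2+|t_2|^2+\chi_3^2\big)I+\Big(\frac h\ii\{\bar t_k,t_j\}\Big)_{k,j}.
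\]
The second summand lies in $S(m^{-1+b})$. Where $|t_1|+|t_2|\ge m^{-4b}$ or $\chi_3=1$, the first summand is $\gtrsim m^{-1+2b}$ and dominates it. Elsewhere $\xi$ is bounded and Lemma \ref{levi} applies, and differentiating the factors $\la\xi\ra^{-2}$ and $\mathsf L^{-1}$ costs only $O(m^{-1-3b})$. So the symbol is at least $cm^{-1-2b}I$ everywhere, if $m_0$ is large. The sharp G\aa rding inequality for systems \cite[Theorem 18.6.14]{Ho2} gives
\[
\Sigma\ge c\|m^{-1/2-b}\tilde u\|^2-C\|m^{-1+11b/2}\tilde u\|^2.
\]
Since $b=1/20$ and $m\ge m_0$, all the errors are absorbed for large $m_0$. Finally, $\|m^{-1/2-b}\tilde u\|\ge[u]_\kappa$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} A. Andreotti and H. Grauert, Th\'eor\`emes de finitude pour la cohomologie des espaces complexes, \emph{Bull. Soc. Math. France} 90 (1962), 193--259.
\bibitem{Be} M. I. Belishev, Dynamical inverse problem for a Lam\'e type system, \emph{J. Inverse Ill-Posed Probl.} 14 (2006), 751--766.
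\bibitem{BK} M. I. Belishev and Y. V. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data (BC-method), \emph{Comm. Partial Differential Equations} 17 (1992), 767--804.
\bibitem{BL} M. I. Belishev and I. Lasiecka, The dynamical Lam\'e system: regularity of solutions, boundary controllability and boundary data continuation, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 143--167.
\bibitem{Bh} S. Bhattacharyya, Local uniqueness of the density from partial boundary data for isotropic elastodynamics, \emph{Inverse Problems} 34 (2018), 125001.
\bibitem{HNZ} M. V. de Hoop, G. Nakamura and J. Zhai, Reconstruction of Lam\'e moduli and density at the boundary enabling directional elastic wavefield decomposition, \emph{SIAM J. Appl. Math.} 77 (2017), 520--536.
\bibitem{DDDZ} H. Diao, Y. Dong, U. Durdiev and W. Zhou, Fixed-frequency and finite-time uniqueness in three-dimensional isotropic elasticity, arXiv:2611.07642.
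\bibitem{DD} H. Diao and U. Durdiev, Unique determination of the Lam\'e parameters in three dimensions, arXiv:2610.14741.
\bibitem{EINT} M. Eller, V. Isakov, G. Nakamura and D. Tataru, Uniqueness and stability in the Cauchy problem for Maxwell and elasticity systems, \emph{Stud. Math. Appl.} 31, North-Holland, 2002, 329--349.
\bibitem{Ho1} L. H\"ormander, $L^2$ estimates and existence theorems for the $\bar\partial$ operator, \emph{Acta Math.} 113 (1965), 89--152.
\bibitem{Ho2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{OA} OpenAI, Global uniqueness for the smooth isotropic elasticity inverse problem, preprint, September 2026, github.com/openai/math.
\bibitem{Pr} M. H. Protter, Unique continuation for elliptic equations, \emph{Trans. Amer. Math. Soc.} 95 (1960), 81--91.
\bibitem{R0} L. Rachele, Boundary determination for an inverse problem in elastodynamics, \emph{Comm. Partial Differential Equations} 25 (2000), 1951--1996.
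\bibitem{R1} L. Rachele, An inverse problem in elastodynamics: uniqueness of the wave speeds in the interior, \emph{J. Differential Equations} 162 (2000), 300--325.
\bibitem{R2} L. Rachele, Uniqueness of the density in an inverse problem for isotropic elastodynamics, \emph{Trans. Amer. Math. Soc.} 355 (2003), 4781--4806.
\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, Local recovery of the compressional and shear speeds from the hyperbolic DN map, \emph{Inverse Problems} 34 (2018), 014003.
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.
\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.
\bibitem{Z} J. Zhai, Determination of the density in the linear elastic wave equation, arXiv:2503.12825.
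\end{thebibliography}
\end{document}
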